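\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}
\newcommand{\mk}[1]{\langle #1\rangle}

\begin{document}

\title{Hardness and Algorithms for Acceptance in\\ Automata of Bounded Ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of deciding whether a finite automaton $A$ accepts a string $w$, given that no string has more than $k$ accepting runs. Without this promise, quadratic time in the input size $N$ is essentially necessary under the \emph{Strong Exponential Time Hypothesis} (SETH) (Backurs, Indyk, FOCS 2016). Whether \emph{unambiguous} automata ($k=1$) are easier was asked at a Dagstuhl seminar in 2021. The best known algorithm is still quadratic on sparse automata (Chistikov et al., 2026), and to our knowledge no superlinear lower bound was known for any constant $k$.

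We prove that, under SETH, the problem requires $N^{2-1/(k+1)-o(1)}$ time. Thus unambiguous automata admit no near-linear algorithm, and the quadratic exponent is optimal for the class of finitely ambiguous automata, even after polynomial-time preprocessing. The $N^{2-1/(k+1)-o(1)}$ bound also holds for regular expressions, for acyclic automata, and for unions of deterministic automata. For such unions we give a randomized $\tO(N^{2-1/(12k+14)})$ time algorithm, so their exponent is $2-\Theta(1/k)$. The exact exponent for unambiguous automata, now between $3/2$ and $2$, remains open.
\end{abstract}

\section{Introduction}

Many tasks in pattern matching and lexical analysis come down to the \emph{acceptance problem}: given a finite automaton $A$ and a string $w$, decide whether $A$ accepts $w$. For a deterministic automaton (DFA) this takes linear time. For a nondeterministic one (NFA), the textbook algorithm maintains the set of reachable states and takes $O(|A||w|)$ time. On sparse automata this is essentially optimal under SETH. The lower bound holds for regular expressions~\cite{BI16} and for matching a string in an acyclic graph~\cite{EGMT19}, and it survives polynomial-time preprocessing of the graph~\cite{EMT21}. See~\cite{BGKL24} for an overview.

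\emph{Unambiguous} automata, in which every string has at most one accepting run, lie between these two models~\cite{Col15}. They can be exponentially smaller than DFAs, yet their equivalence and inclusion problems are solvable in polynomial time. The same holds for \emph{$k$-ambiguous} automata, in which every string has at most $k$ accepting runs, for each constant $k$~\cite{SH85}. It is therefore natural to hope that their acceptance problem is also easier.

For unambiguous automata, Chistikov posed this question in 2021~\cite[Section~3.3]{Dag21}. The closest work to ours is by Chistikov, Pi\'orkowski, Rino and van der Merwe~\cite{CPRM26}. They show that a $k$-ambiguous automaton with state set $Q$ can be simulated in $O(k|Q||w|+|A|)$ time, which improves on the textbook bound for dense automata. They leave a matching lower bound open. Instead they prove one for \emph{Unique NFA Acceptance}, where only the input string $w$ is promised to have at most one accepting run. Testing whether an automaton is unambiguous is also conditionally quadratic~\cite{DDFMW25}. Neither result excludes a linear-time acceptance algorithm for unambiguous automata.

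The obstacle is that ambiguity concerns all strings. The usual reduction from Orthogonal Vectors builds one small automaton for each vector $y$, which searches the string for a vector orthogonal to $y$. Even if the instance has no solution, all these automata accept a string that encodes the zero vector. Each of them could check that the string lists only vectors of the instance, but their total size would then be quadratic.

We overcome this by sharing the check. We split the string into $k+1$ tracks and let each automaton check only one, which takes far fewer states. The tracks are assigned so that any $k+1$ automata check all of them together. Hence $k+1$ automata can accept a common string only if each has a real solution, and random sampling rules this out. For automata of size $n$ and strings of length $m=n^{\mu}$, with $0<\mu<k+1$, we obtain the lower bound
\[
n\cdot m^{k/(k+1)-o(1)}.
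\]
For unambiguous automata this gives $N^{3/2-o(1)}$ in the input size $N$. Letting $k$ grow, it shows that neither exponent in the $O(k|Q||w|)$ term of~\cite{CPRM26} can be lowered by a constant independent of $k$. This settles the exponent for the class of finitely ambiguous automata.

Our hard automata are unions of DFAs, and one may ask whether a better reduction of this form could give a quadratic bound for a fixed $k$. We show that it cannot: $k$-ambiguous unions of DFAs can be evaluated in $\tO(N^{2-1/(12k+14)})$ time. For example, among DFAs with pairwise disjoint languages, the one that accepts $w$ can be found in $\tO(N^{2-1/26})$ time. We know of no earlier strongly subquadratic algorithm for this task. Our algorithm does not cover general unambiguous automata, and we do not determine their exact exponent.

Section~\ref{sect:defs} fixes the notation and recalls two standard tools. Section~\ref{sect:hard} proves the main lower bound and its consequence for indexing. Section~\ref{sect:variants} adapts the reduction to regular expressions and acyclic automata. Section~\ref{sect:algo} gives the algorithm, and Section~\ref{sect:disc} discusses what remains open.

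\section{Definitions and basic tools}\label{sect:defs}

\subsection{Automata}

We write $[a..b]$ for $\{a,\ldots,b\}$. The alphabet size and the integer $k\ge1$ are constants, and $\tO$ hides polylogarithmic factors. Algorithms run on a word RAM and may be randomized, with error probability at most $1/3$.

An NFA may have several initial states, and it has no empty transitions. Its \emph{size} $|A|$ is its number of states plus its number of transitions. A DFA has one initial state and at most one transition for each state and symbol. A \emph{union of DFAs} consists of DFAs with disjoint state sets, called its \emph{components}.

\begin{definition}
An NFA is \emph{$k$-ambiguous} if every string labels at most $k$ paths from an initial state to a final state. In \emph{$k$-ambiguous acceptance} we are given an NFA $A$, promised to be $k$-ambiguous, and a string $w$, and we must decide whether $A$ accepts $w$. We write $N=|A|+|w|$.
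\end{definition}

A union of DFAs is $k$-ambiguous exactly when no string is accepted by $k+1$ of its components.

\subsection{Orthogonal vectors}

Vectors in $\{0,1\}^d$ are \emph{orthogonal} if there is no coordinate in which all of them equal $1$. The $\kappa$-OV problem gives $\kappa$ sets of $S$ vectors each, and asks whether we can choose one vector from each set so that the chosen vectors are orthogonal.

\begin{definition}[$\kappa$-OV hypothesis]
For no $\epsilon>0$ does a randomized algorithm solve $\kappa$-OV in $O(S^{\kappa-\epsilon}\poly(d))$ time.
\end{definition}

SETH~\cite{IP01}, taken for randomized algorithms, implies this hypothesis for every $\kappa\ge2$~\cite{Wil05,Vas18}.

\subsection{Basic tools}

The first tool is a perfect hash family, as used in color coding~\cite{AYZ95}. A simple construction suffices here.

\begin{lemma}\label{lem:hash}
Let $|Y|\le r$, where $r\ge2$. In $\tO(r)$ time we can construct functions $f_1,\ldots,f_R\colon Y\to[1..k+1]$, with $1\le R=O(\log^k r)$, such that every subset of $Y$ of size $k+1$ is mapped bijectively by some $f_\rho$.
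\end{lemma}
\begin{proof}
Give the elements distinct codes of $\lceil\log_2 r\rceil$ bits. Any $k+1$ codes are told apart by at most $k$ positions: while two of them agree on the chosen positions, add a position where they differ, which increases the number of distinct restrictions. Now take one function for each sequence of $k$ positions and each map $\{0,1\}^k\to[1..k+1]$. It applies the map to the bits at those positions.
\end{proof}

The second tool is isolation by sampling, in the manner of Valiant and Vazirani~\cite{VV86}.

\begin{lemma}\label{lem:isolate}
Let $\emptyset\ne W\subseteq Z$. There is $j\in[1..\lceil\log_2|Z|\rceil+1]$ such that, if each element of $Z$ is kept independently with probability $2^{-j}$, then exactly one element of $W$ is kept with probability at least $1/8$.
\end{lemma}
\begin{proof}
Choose $j$ so that $x=|W|2^{-j}$ lies in $(1/4,1/2]$. The probability is $x(1-2^{-j})^{|W|-1}\ge x(1-x)\ge1/8$.
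\end{proof}

\section{Conditional hardness of $k$-ambiguous acceptance}\label{sect:hard}

We reduce from $(k+2)$-OV with sets of unequal sizes. Let $X_1,\ldots,X_{k+1},Y\subseteq\{0,1\}^d$ be nonempty, with $|X_j|\le q$ and $|Y|\le r$. Call $y\in Y$ \emph{good} if there are $x_j\in X_j$ such that $x_1,\ldots,x_{k+1},y$ are orthogonal. The task is to decide whether a good vector exists. Fix functions $f_1,\ldots,f_R$ from Lemma~\ref{lem:hash}.

\subsection{Input string}

A \emph{block} is a binary string of length $(k+1)d$. We view it as $k+1$ interleaved vectors, called its \emph{tracks}: coordinate $h$ of track $j$ is the symbol at position $(h-1)(k+1)+j$. For example, with $k=1$, the tracks $101$ and $001$ form the block $\mathtt{10\,00\,11}$.

A block is \emph{valid} if track $j$ belongs to $X_j$ for every $j$. It is \emph{$y$-orthogonal} if its tracks together with $y$ are orthogonal. Thus $y$ is good exactly when some valid block is $y$-orthogonal.

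A \emph{round} is a string $B_1\zero B_2\zero\cdots\zero B_M\one$, where $M\ge1$ and each $B_i$ is a block. Since blocks have a fixed length, a string can be split into rounds and blocks in at most one way.

The string $w$ consists of $R$ copies of one round that lists all valid blocks. Its length is $O(q^{k+1}dR)$.

\subsection{Automaton}

For $y\in Y$, let $L_y$ be the set of strings that consist of exactly $R$ rounds and satisfy the following for every $\rho\in[1..R]$, where $j=f_\rho(y)$:
\begin{enumerate}
\item[(i)] in every block of round $\rho$, track $j$ belongs to $X_j$;
\item[(ii)] some block of round $\rho$ is $y$-orthogonal.
\end{enumerate}

\begin{lemma}\label{lem:dfa}
A DFA $A_y$ for $L_y$ of size $O(qdR)$ can be built in $O(qdR)$ time.
\end{lemma}
\begin{proof}
A state stores the round number $\rho$ and the position in the current block. For (i), it stores the part of track $j=f_\rho(y)$ read so far, as a node of the trie of $X_j$. There are at most $q$ possible nodes at each position, and there is no transition when the track leaves the trie.

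For (ii), it stores three bits. They record whether all symbols read so far in the current coordinate are $\one$, whether an earlier coordinate of the block violated $y$-orthogonality, and whether an earlier block of the round was $y$-orthogonal. The symbol $\one$ that ends a round can be read only if (ii) holds. The end of round $R$ leads to the only final state, which has no outgoing transitions.
\end{proof}

Let $A$ be the union of the DFAs $A_y$. Its size is $O(rqdR)$.

\subsection{The lower bound}

Two lemmas establish correctness. The first concerns the string $w$, and the second concerns all strings.

\begin{lemma}\label{lem:correct}
$A$ accepts $w$ if and only if $Y$ contains a good vector.
\end{lemma}
\begin{proof}
Each round of $w$ lists exactly the valid blocks. Hence (i) always holds, and (ii) holds exactly when $y$ is good.
\end{proof}

\begin{lemma}\label{lem:amb}
If $Y$ contains at most $k$ good vectors, then $A$ is $k$-ambiguous.
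\end{lemma}
\begin{proof}
Suppose that a string $u$ belongs to $L_{y_1},\ldots,L_{y_{k+1}}$ for distinct $y_1,\ldots,y_{k+1}$. Choose $\rho$ such that $f_\rho$ maps these vectors onto $[1..k+1]$. The split of $u$ into rounds and blocks is unique, so the $k+1$ instances of (i) together say that every block of round $\rho$ is valid. By (ii), for each $y_a$ one of these blocks is $y_a$-orthogonal. Thus all $k+1$ vectors are good, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k\ge1$, let $0<\mu<k+1$ be rational, and let $\epsilon>0$. Under the $(k+2)$-OV hypothesis, no algorithm solves $k$-ambiguous acceptance on inputs with $|A|\le n$ and $|w|\le n^\mu$ in time
\[
O\bigl(n^{1+\mu k/(k+1)-\epsilon}\bigr).
\]
The statement remains true for unions of DFAs over a binary alphabet.
\end{theorem}
\begin{proof}
Let $\gamma=1+\mu-\mu/(k+1)$, and suppose that an $O(n^{\gamma-\epsilon})$ time algorithm exists. Since $\gamma>\max(1,\mu)$, we may decrease $\epsilon$ so that $\gamma-\epsilon\ge\max(1,\mu)$.

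Take a $(k+2)$-OV instance with sets of size $S\ge2$, and put
\[
q=\lceil S^{\mu/(k+1)}\rceil,\qquad r=\lceil S^{1-\mu/(k+1)}\rceil.
\]
Then $q,r\le S$, $rq=O(S)$, $q^{k+1}=O(S^\mu)$ and $rq^{k+1}\ge S^\gamma$. Split each of the first $k+1$ sets into $\lceil S/q\rceil$ groups of size at most $q$, and the last set into $\lceil S/r\rceil$ groups of size at most $r$. Choosing one group from each set gives $O(S^{k+2-\gamma})$ subinstances.

For each subinstance $X_1,\ldots,X_{k+1},Y$ and each sampling rate of Lemma~\ref{lem:isolate}, draw $20$ independent samples of $Y$. For each nonempty sample, build $A$ and $w$ with the sample in place of $Y$. Run the assumed algorithm $O(\log S)$ times, treating a run that exceeds its time bound as a rejection, and take the majority. With probability at least $0.9$, the majority is correct on all the inputs that satisfy the promise. We answer yes if some majority accepts.

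If the instance has no solution, then no sample contains a good vector. By Lemmas~\ref{lem:correct} and~\ref{lem:amb}, every input satisfies the promise and should be rejected. If the instance has a solution, then with probability at least $1-(7/8)^{20}>0.9$ some sample contains exactly one good vector. That input satisfies the promise and should be accepted, and the answers on the other inputs do not matter. In both cases we are correct with probability at least $0.8$.

For some $n=\tO(S\poly(d))$, all our inputs have $|A|\le n$ and $|w|\le n^\mu$. Building and solving one of them takes $\tO(S^{\gamma-\epsilon}\poly(d))$ time. The total is $\tO(S^{k+2-\epsilon}\poly(d))$, which refutes the hypothesis.
\end{proof}

Taking $\mu=1$ gives a bound in the input size.

\begin{corollary}\label{cor:size}
Under the $(k+2)$-OV hypothesis, $k$-ambiguous acceptance cannot be solved in $O(N^{2-1/(k+1)-\epsilon})$ time for any $\epsilon>0$. In particular, under the $3$-OV hypothesis, acceptance for unambiguous automata cannot be solved in $O(N^{3/2-\epsilon})$ time.
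\end{corollary}

\subsection{Indexing}

For large $k$, the strings in Theorem~\ref{thm:main} can be long enough to pay for any fixed polynomial preprocessing of the automaton.

\begin{theorem}\label{thm:index}
Let $c\ge1$ be an integer, let $0<\epsilon\le1$, and let $k+1>c/\epsilon$. Under the $(k+2)$-OV hypothesis, a $k$-ambiguous automaton $A$ cannot be preprocessed in $O(|A|^c)$ time so that acceptance of any string $w$ is then decided in time
\[
O\bigl(|A|^{1-\epsilon}|w|+|A||w|^{1-\epsilon}\bigr).
\]
\end{theorem}
\begin{proof}
Take $\mu=c$, which is less than $k+1$. If $|A|\le n$ and $|w|\le n^c$, the preprocessing and one query take $O(n^c+n^{1+c-\epsilon}+n^{1+c-c\epsilon})=O(n^{1+c-\epsilon})$ time. Since $\epsilon>c/(k+1)$, this contradicts Theorem~\ref{thm:main}.
\end{proof}

The hard automata have $|A|=O(|Q|)$, so the same bound holds with the number of states in place of $|A|$.

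\section{Regular expressions and acyclic automata}\label{sect:variants}

\subsection{Regular expressions}

We consider expressions built from symbols and $\emptyset$ by union, concatenation and star. An expression is \emph{$k$-ambiguous} if every string has at most $k$ parse trees. Automata can be much smaller than equivalent expressions, so we describe $L_y$ directly.

Call a set of blocks a \emph{box} if it has the form $P_1P_2\cdots P_d$ with $P_h\subseteq\{\zero,\one\}^{k+1}$. A box has an unambiguous expression of size $O(d)$.

Fix $y$ and $j$. The $y$-orthogonal blocks with track $j$ in $X_j$ form a disjoint union of at most $q$ boxes, one for each value of that track. The other blocks with track $j$ in $X_j$ form a disjoint union of at most $qd$ boxes, one for each value of the track and each choice of the first coordinate that violates orthogonality. Let $E_{y,j}$ and $F_{y,j}$, respectively, be the resulting unambiguous expressions. The rounds satisfying (i) and (ii) are described by
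\[
(F_{y,j}\,\zero)^*\;E_{y,j}\;\bigl(\zero\,(E_{y,j}\mid F_{y,j})\bigr)^*\;\one .
\]
This expression is unambiguous, because the middle $E_{y,j}$ must match the first $y$-orthogonal block.

\begin{theorem}
Theorems~\ref{thm:main} and~\ref{thm:index} also hold for membership in the language of a $k$-ambiguous regular expression, with the size of the expression in place of $|A|$.
\end{theorem}
\begin{proof}
Concatenating the expressions above for $j=f_1(y),\ldots,f_R(y)$ gives an unambiguous expression for $L_y$. The union over all $y$ has size $O(rqd^2R)$, and a string has one parse tree for each $L_y$ that contains it. Hence Lemmas~\ref{lem:correct} and~\ref{lem:amb} apply to this expression. The extra factor $d$ does not affect the remaining proofs.
\end{proof}

\subsection{Acyclic automata}

To remove the cycles, we use the three-row layout of Equi et al.~\cite{EGMT19,ENACTM21}, in which a run must cross the middle row to get from the upper row to the lower one. In our version the outer rows spell the input string itself. They thereby check everything that a run reads outside the middle row.

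Let $B_1,\ldots,B_M$ be distinct valid blocks, not necessarily all of them. Let $C_i$ consist of $R$ copies of $B_i$, and let $\mk{1},\ldots,\mk{M+1}$ be distinct binary markers of a common length $O(\log(M+1))$. The input string is
\[
w'=\mk{1}\,C_1\,\mk{2}\,C_2\cdots\mk{M}\,C_M\,\mk{M+1}.
\]

For $y\in Y$, let $D_y$ accept the concatenations of $R$ blocks in which, for every $\rho$, block $\rho$ is $y$-orthogonal and has track $f_\rho(y)$ in $X_{f_\rho(y)}$. As in Lemma~\ref{lem:dfa}, we can take $D_y$ to be an acyclic DFA of size $O(qdR)$ with one final state. The middle row consists of all $D_y$, with their initial states merged into a state $v_{\mathrm{in}}$ and their final states merged into a state $v_{\mathrm{out}}$.

The upper and lower rows are two paths that spell $w'$. For each $i\in[1..M]$, we copy the upper transition that reads the last symbol of $\mk{i}$ and direct the copy to $v_{\mathrm{in}}$. We also copy the lower transition that reads the first symbol of $\mk{i+1}$ and let the copy start at $v_{\mathrm{out}}$. The only initial state is the start of the upper row, and the only final state is the end of the lower row. The resulting automaton $A'$ is acyclic and has size $O(|w'|+rqdR)$.

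Call $(i,y)$ a \emph{hit} if $B_i$ is $y$-orthogonal.

\begin{lemma}\label{lem:acyclic}
$A'$ accepts $w'$ if and only if there is a hit. If there is at most one hit and at most one good vector, then $A'$ is $k$-ambiguous.
\end{lemma}
\begin{proof}
The accepting runs on a string $u$ correspond bijectively to the triples $(i,y,j)$, with $i,j\in[1..M]$, such that
\[
u=\mk{1}\,C_1\cdots\mk{i}\;z\;\mk{j+1}\cdots C_M\,\mk{M+1}
\]
for a string $z$ accepted by $D_y$. The length of $u$ determines $j-i$. For $u=w'$ we get $j=i$ and $z=C_i$, so the accepting runs on $w'$ correspond to the hits. This proves the first claim.

Suppose that $u$ has runs $(i,y,j)$ and $(i',y',j')$ with $i<i'$. The second run reads, in the upper row, both the string $z$ of the first run and the marker after it. Hence $z=C_i$ and $j=i$. Then $u=w'$ and there are two hits, a contradiction.

All accepting runs on $u$ therefore share $i$, $j$ and $z$. If there are $k+1$ of them, their vectors are distinct, and some $f_\rho$ maps these vectors onto $[1..k+1]$. Block $\rho$ of $z$ is then valid and $y$-orthogonal for each of them. This gives $k+1\ge2$ good vectors, again a contradiction.
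\end{proof}

\begin{theorem}
Corollary~\ref{cor:size} holds for acyclic automata over a binary alphabet.
\end{theorem}
\begin{proof}
Follow the proof of Theorem~\ref{thm:main} with $\mu=1$, using $A'$ and $w'$. Their total size is $\tO(Sd)$. This time we sample both $Y$ and the set of valid blocks, trying all pairs of rates.

Suppose that the subinstance has a solution. Apply Lemma~\ref{lem:isolate} first to the good vectors, and then to the valid blocks that are $y$-orthogonal for the surviving good vector $y$. With probability at least $1/64$, one of the resulting inputs has exactly one good vector and exactly one hit. A constant number of repetitions raises this probability to $0.9$. If the subinstance has no solution, no input has a good vector or a hit. In both cases Lemma~\ref{lem:acyclic} takes the place of Lemmas~\ref{lem:correct} and~\ref{lem:amb}.
\end{proof}

\section{Subquadratic acceptance for unions of DFAs}\label{sect:algo}

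Let $A$ now be an arbitrary $k$-ambiguous union of DFAs. Set
\[
s=\lceil N^{1/(12k+14)}\rceil,\qquad K=s^4,\qquad t=s^2,\qquad \lambda=\lceil c_k\ln N\rceil,
\]
where $c_k$ is a sufficiently large constant. At most $N/s$ components have more than $s$ states, and we run them on $w$ in $O(N^2/s)$ total time. The other components are the \emph{candidates}.

We describe an iteration that discards at least half of the current candidate set $\mathcal C$, provided that $|\mathcal C|\ge8k$. It chooses at most $k$ hypothetical accepting runs and uses them to identify a small part of $w$ on which to test the other candidates. This is related to a classical argument for decision trees, in which reading one certificate reveals part of every conflicting certificate~\cite{BI87}.

\subsection{Jumps and plans}

Split $w$ into pieces $w_1,\ldots,w_K$, possibly empty, of length at most $\lceil|w|/K\rceil$. A \emph{jump} of a candidate is an ordered pair $(v,v')$ of its states. A string \emph{realizes} this jump if it leads from $v$ to $v'$. The jump is \emph{true at $i$} if $w_i$ realizes it. A candidate has at most $s^2$ jumps, and at most $s$ of them are true at $i$.

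A \emph{plan} of a candidate is a sequence of jumps $(v_0,v_1),(v_1,v_2),\ldots,(v_{K-1},v_K)$ with $v_0$ initial and $v_K$ final. The candidate accepts $w$ exactly when it has a \emph{true plan}, that is, a plan whose $i$-th jump is true at $i$ for all $i$.

A multiset of $k+1$ jumps is \emph{compatible} if a single string realizes all of them. We can test this in $O(s^{k+1})$ time by a search in the product of the automata involved. The following lemma is our only use of bounded ambiguity.

\begin{lemma}\label{lem:plans}
For any plans of $k+1$ distinct candidates, there is an index $i$ such that their $i$-th jumps are not compatible.
\end{lemma}
\begin{proof}
Otherwise, let $u_i$ realize all the $i$-th jumps. Then all $k+1$ candidates accept $u_1\cdots u_K$.
\end{proof}

\subsection{Sampling the candidates}

Let
\[
h=8kK\lambda=\tO(s^4),\qquad g=4K(1+hs^2)\lambda=\tO(s^{10}).
\]
We draw samples $G_1,\ldots,G_k$ of $g$ candidates each, and a sample $H$ of $h$ candidates. All draws are independent and uniform in $\mathcal C$. For the members of $G_1,\ldots,G_k$, we compute the true jumps at every index. We write $J+\tau$ for the multiset $J$ with the jump $\tau$ added.

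\begin{definition}
A multiset $J$ of $k+1$ jumps is \emph{plausible at $i$} if it is compatible. For $j=k,\ldots,1$, a multiset $J$ of $j$ jumps is \emph{plausible at $i$} if $J+\tau$ is plausible at $i$ for every jump $\tau$ that is true at $i$ and belongs to a member of $G_j$.
\end{definition}

\begin{lemma}\label{lem:true}
If $1\le|J|\le k+1$ and all jumps in $J$ are true at $i$, then $J$ is plausible at $i$.
\end{lemma}
\begin{proof}
If $|J|=k+1$, the string $w_i$ shows that $J$ is compatible. The other cases follow by downward induction on $|J|$.
\end{proof}

Let $0\le|J|\le k-1$. A jump $\tau$ \emph{disturbs} a candidate $z$ with respect to $(J,i)$ if $z$ has a jump $\sigma$ such that $J+\sigma$ is plausible at $i$ but $J+\sigma+\tau$ is not.

\begin{lemma}\label{lem:sample}
With probability at least $1-N^{-2}$, the following hold for all indices $i$ and all multisets $J$.
\begin{enumerate}
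\item[(a)] If $1\le|J|\le k$ and $J$ is plausible at $i$, then at most $\lambda|\mathcal C|/g$ candidates have a jump $\tau$ that is true at $i$ and for which $J+\tau$ is not plausible at $i$.
\item[(b)] If $|J|\le k-1$, then every jump that disturbs no member of $H$ with respect to $(J,i)$ disturbs at most $\lambda|\mathcal C|/h$ candidates with respect to $(J,i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), fix $i$ and $J$, and let $j=|J|$. The set of candidates in question depends only on $G_{j+1},\ldots,G_k$, so it is independent of $G_j$. If it has more than $\lambda|\mathcal C|/g$ elements, then $G_j$ misses it with probability at most $e^{-\lambda}$. If $G_j$ meets it, then $J$ is not plausible at $i$.

For (b), fix $i$, $J$ and the jump. The set of disturbed candidates is independent of $H$. If it has more than $\lambda|\mathcal C|/h$ elements, then $H$ misses it with probability at most $e^{-\lambda}$.

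There are at most $N^2$ jumps in total, so a union bound over $N^{O(k)}$ events completes the proof.
\end{proof}

\subsection{Choosing pivots}

We select distinct candidates, called \emph{pivots}, one at a time, and give each of them a plan. At stage $a$ there are $a$ pivots, and $J_i$ denotes the multiset of the $i$-th jumps of their plans. We also maintain a set $U\subseteq[1..K]$. At stage $0$, the set $U$ and all $J_i$ are empty. The following notions refer to the current stage $a\le k$.

\begin{itemize}
\item A jump $\tau$ is \emph{loud at $i$} if $J_i+\tau$ is not plausible at $i$, or if $a<k$ and $\tau$ disturbs a member of $H$ with respect to $(J_i,i)$.
\item A plan $\tau_1,\ldots,\tau_K$ is \emph{light} if $J_i+\tau_i$ is plausible at $i$ for all $i$, and $\tau_i$ is loud at $i$ for at most $t$ indices $i$.
\item A candidate is \emph{regular} if it is not a pivot and the following holds for each of its jumps $\sigma$ and each $i\notin U$: if $\{\sigma\}$ is plausible at $i$, then so is $J_i+\sigma$.
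\end{itemize}

If some candidate that is not a pivot has a light plan, we make it the next pivot. We add to $U$ the indices at which this plan is loud, then add its jumps to the multisets $J_i$ and move to the next stage. If there is no such candidate, we stop.

\begin{lemma}\label{lem:pivots}
The process stops at a stage $a\le k$, with $|U|\le kt$. If $a\ge1$, then $J_i$ is plausible at $i$ for all $i$. If the conclusions of Lemma~\ref{lem:sample} hold, then at most $|\mathcal C|/4$ candidates are not regular at this stage.
\end{lemma}
\begin{proof}
By the definition of a light plan, each new pivot leaves every $J_i$ plausible at $i$ and adds at most $t$ indices to $U$. With $k+1$ pivots, all $J_i$ would be compatible, contrary to Lemma~\ref{lem:plans}.

At stage $0$ all candidates are regular. Consider a step that adds a pivot with plan $\tau_1,\ldots,\tau_K$ and enlarges $U$ to $U'$. Let $J_i$ denote the multisets before the step. For $i\notin U'$, the jump $\tau_i$ is not loud at $i$. By Lemma~\ref{lem:sample}(b), it disturbs at most $\lambda|\mathcal C|/h$ candidates with respect to $(J_i,i)$.

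Let $z$ be a regular candidate, other than the new pivot, that is disturbed in this way at no $i\notin U'$. Take $i\notin U'$ and a jump $\sigma$ of $z$ such that $\{\sigma\}$ is plausible at $i$. Then $J_i+\sigma$ is plausible at $i$ by regularity, and so is $J_i+\sigma+\tau_i$ because $z$ is not disturbed. Thus $z$ stays regular.

Over at most $k$ steps, the number of candidates that cease to be regular is at most
\[
k\bigl(1+K\lambda|\mathcal C|/h\bigr)=k+|\mathcal C|/8\le|\mathcal C|/4.\qedhere
\]
\end{proof}

\subsection{Discarding candidates}

From now on, all notions refer to the stage at which the process stopped. Let $I$ consist of $U$ and $\lambda K/t$ fresh indices drawn independently and uniformly from $[1..K]$. For each regular candidate and each $i\in I$, we compute the jumps that are true at $i$ by reading $w_i$ from every state. We \emph{discard} the candidate if none of these jumps is loud at its index. All other candidates are kept.

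\begin{lemma}\label{lem:sound}
A candidate that accepts $w$ is discarded with probability at most $e^{-\lambda}$.
\end{lemma}
\begin{proof}
Fix all random choices except those of $I$. We may assume that the candidate is regular. Let $\tau_1,\ldots,\tau_K$ be its true plan. For $i\notin U$, Lemma~\ref{lem:true} and regularity show that $J_i+\tau_i$ is plausible at $i$. If $J_i+\tau_i$ is not plausible at some $i\in U$, then $\tau_i$ is loud at $i$ and the candidate is kept.

Otherwise $J_i+\tau_i$ is plausible at $i$ for all $i$. Since the process stopped, the plan is not light, so it is loud at more than $t$ indices. The random indices miss all of them with probability at most $(1-t/K)^{\lambda K/t}\le e^{-\lambda}$.
\end{proof}

\begin{lemma}\label{lem:half}
If the conclusions of Lemma~\ref{lem:sample} hold, then at most $|\mathcal C|/2$ candidates are kept.
\end{lemma}
\begin{proof}
Fix $i$, and count the candidates that have a jump $\tau$ that is both true and loud at $i$. There are two ways for $\tau$ to be loud.

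First, $J_i+\tau$ may fail to be plausible at $i$. For $a=0$ this is excluded by Lemma~\ref{lem:true}. For $a\ge1$, the multiset $J_i$ is plausible at $i$, so Lemma~\ref{lem:sample}(a) allows at most $\lambda|\mathcal C|/g$ such candidates.

Second, when $a<k$, a member of $H$ may have a jump $\sigma$ such that $J_i+\sigma$ is plausible at $i$ but $J_i+\sigma+\tau$ is not. There are at most $hs^2$ choices of $\sigma$. For each of them, Lemma~\ref{lem:sample}(a) applied to $J_i+\sigma$ allows at most $\lambda|\mathcal C|/g$ candidates.

Summing over $i$, at most $K(1+hs^2)\lambda|\mathcal C|/g=|\mathcal C|/4$ regular candidates are kept. By Lemma~\ref{lem:pivots}, at most $|\mathcal C|/4$ candidates are not regular.
\end{proof}

It remains to repeat the iteration and bound its cost.

\begin{theorem}\label{thm:algo}
For every fixed $k\ge1$, acceptance for $k$-ambiguous unions of DFAs over a fixed alphabet can be decided by a randomized algorithm in $\tO(N^{2-1/(12k+14)})$ time. The algorithm never accepts wrongly. If $A$ accepts $w$, it returns an accepting component with probability $1-O(1/N)$.
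\end{theorem}
\begin{proof}
If a large component accepts, we are done. Otherwise we iterate until fewer than $8k$ candidates remain, and run those on $w$. If an iteration keeps more than half of its candidates, we stop and reject. There are $O(\log N)$ iterations, so Lemmas~\ref{lem:sample}, \ref{lem:sound} and~\ref{lem:half} give the success probability. We accept only after running a component on all of $w$.

Consider one iteration. Computing the true jumps of the members of $G_1,\ldots,G_k$ takes $O(gs(N+K))=\tO(s^{11}N)$ time. After that, a plausibility test unfolds into at most $(gs)^k$ compatibility tests, so it takes $\tO(s^{12k+1})$ time.

At each of the at most $k+1$ stages, we determine for every candidate whether it is regular and which of its jumps are loud at each index. This needs $O(Ks^2\cdot hs^2)=\tO(s^{12})$ plausibility tests per candidate. Finding a light plan is then a shortest path problem in a layered graph with at most $Ks^2$ edges. Layer $i$ contains the jumps $\tau$ for which $J_i+\tau$ is plausible at $i$, with weight $1$ if they are loud and $0$ otherwise. Over all candidates, choosing the pivots takes $\tO(Ns^{12k+13})$ time.

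Finally, $|I|=\tO(s^2)$, so testing one candidate takes $\tO(s^2\cdot s\cdot\lceil N/K\rceil)=\tO(N/s)$ time. The total is $\tO(Ns^{12k+13}+N^2/s)$, which is the claimed bound by the choice of $s$.
\end{proof}

\begin{corollary}
Let $e_k$ be the infimum of the exponents $e$ such that acceptance for $k$-ambiguous unions of binary DFAs has a randomized $O(N^e)$ time algorithm. Under SETH,
\[
2-\frac1{k+1}\;\le\;e_k\;\le\;2-\frac1{12k+14}.
\]
\end{corollary}

\section{Discussion}\label{sect:disc}

Under SETH, unambiguous automata cannot be evaluated in near-linear time, and no subquadratic exponent works for all constant ambiguities. For unions of DFAs, the possible saving in the exponent is $\Theta(1/k)$. We have not optimized the constants in Theorem~\ref{thm:algo}, and we do not know whether $e_k=2-1/(k+1)$.

The main remaining question is the exact exponent for general unambiguous automata. Theorem~\ref{thm:algo} shows that a quadratic lower bound cannot come from unions of DFAs. On the other hand, its proof relies on there being few large components, each of which is cheap to run. A strongly subquadratic algorithm for the general case would have to handle a single large nondeterministic component.

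Indexing is also open for $k=1$, since Theorem~\ref{thm:index} needs the ambiguity to grow with the preprocessing exponent. We do not know whether an unambiguous automaton can be preprocessed in polynomial time so that each query takes time near-linear in the length of the string.

\end{document}
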